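\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\widetilde{\mathcal M}}
\newcommand{\m}{\mathsf m}
\newcommand{\sC}{\mathsf C}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\mathbf d}
\newcommand{\st}{\mathrm{st}}
\newcommand{\us}{\mathrm{us}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Av}{\mathrm{Av}}
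\newcommand{\Gr}{\mathrm{Gr}}

\title{Higher Cohomology of Chiralized Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a quiver with dimension vectors satisfying $\bw-\sC\bv\ge0$, Coman, Shim, Yamazaki and Zhou chiralize the extended quiver variety both globally, by BRST reduction, and locally, by a sheaf of vertex superalgebras. We determine the first degree in which the cohomology of the sheaf differs from the BRST cohomology. For every such quiver and every line bundle twist, the BRST cohomology is concentrated in degree zero, and the comparison map is bijective in degrees below $\m-1$. In degree $\m-1$ it is injective but never surjective. Here $\m\ge1$ is twice the smallest dimension of a monopole operator. No hypothesis on the moment map is needed. For the $A_1$ quiver we compute the sheaf cohomology in all degrees.
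\end{abstract}

\section{Introduction}

A Hamiltonian reduction can be chiralized in two ways. One may apply BRST reduction to a free field vertex algebra, as for boundary algebras of 3D $\mathcal N=4$ gauge theories \cite{CG}. One may also localize first and reduce over the stable locus, which gives a sheaf on the quotient \cite{AKM15,Kuw,AKM23}.

For an extended Nakajima quiver variety $\M$, both constructions are carried out in \cite{CSYZ23,CSYZ26}. The first gives a vertex superalgebra $\V=\V_0$ with modules
\[
\V_\lambda=H^{\infty/2+0}_{\mathrm{BRST}}(\g,\mathcal D^{\ch}_\lambda(\mathfrak R)),\qquad\lambda\in\Z^{Q_0}.
\]
The second gives sheaves $\mathscr D^{\ch}_{\M,\hbar,\lambda}$, whose global sections specialize to $\mathsf D^{\ch}_\lambda(\M)$. The main theorem of \cite{CSYZ26} says that the BRST cohomology vanishes in negative degrees and that $\V\to\mathsf D^{\ch}(\M)$ is injective. It covers totally negative quivers, abelian quivers, the $A_1$ quiver, Dynkin quivers with $\sum(v_i-1)\le2$, and the Jordan quiver with $w\ge v$. The proof requires the extended moment map to be flat, with rational singularities in its zero fiber. The same hypothesis gives injectivity for the modules $\V_\lambda$.

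Arakawa, Ferrari and M\"oller \cite{AFM} identify the BRST reduction with the global sections for hypertoric varieties. Arakawa, Dai and Song \cite{ADS} prove BRST vanishing, simplicity and such an identification for chiral differential operators on a quotient $U/G$. There $U$ is an open subset of a representation, on which $G$ acts freely with closed orbits, subject to a codimension hypothesis. These comparisons concern global sections. We compare higher cohomology as well, for arbitrary quivers.

\subsection{Core results}

Let $Q$ be a quiver, possibly with loops, with Cartan matrix $\sC$ and gauge and framing dimensions $\bv,\bw$. As in \cite{CSYZ26}, we assume throughout that
\[
\bu:=\bw-\sC\bv\in\Z^{Q_0}_{\ge0}.
\]
We discard nodes with $v_i=0$, and assume that each connected component contains a framed node, since otherwise $\M$ is empty. Put
\[
\m(\alpha)=\alpha\cdot\bu+\alpha\cdot\sC\alpha,\qquad
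\m=\min_{0\ne\alpha\le\bv}\m(\alpha),
\]
where $\alpha\in\Z^{Q_0}_{\ge0}$. We will see that $\m\ge1$. The number $\m(\alpha)$ is twice the dimension of a minuscule monopole operator \cite{GW,BFN}.

Let $\mathsf H^n_\lambda$ be the $\hbar=1$ specialization of the finite part of $H^n(\M,\mathscr D^{\ch}_{\M,\hbar,\lambda})$. It is defined in Section~\ref{sec:compare}, and $\mathsf H^0_\lambda=\mathsf D^{\ch}_\lambda(\M)$. Restriction to the stable locus gives maps
\[
\rho^n:H^{\infty/2+n}_{\mathrm{BRST}}(\g,\mathcal D^{\ch}_\lambda(\mathfrak R))\longrightarrow\mathsf H^n_\lambda .
\]

\begin{thm}\label{thm:main}
For all such quiver data and every $\lambda\in\Z^{Q_0}$:
\begin{enumerate}
\item $H^{\infty/2+n}_{\mathrm{BRST}}(\g,\mathcal D^{\ch}_\lambda(\mathfrak R))=0$ for $n\ne0$, and $\V_\lambda\ne0$;
\item $\rho^n$ is bijective for $n<\m-1$;
\item $\rho^{\m-1}$ is injective, and there is a $\V$-linear embedding
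\[
\bigoplus_{0\ne\alpha\le\bv,\ \m(\alpha)=\m}\V_{\lambda+\sC\alpha}\hookrightarrow\operatorname{coker}\rho^{\m-1}.
\]
\end{enumerate}
\end{thm}

In particular, the vanishing and embedding theorems of \cite{CSYZ26} hold for all quivers and all the modules $\V_\lambda$. If $\m=1$, the embedding $\V_\lambda\subset\mathsf D^{\ch}_\lambda(\M)$ is proper. If $\m\ge2$, it is an equality, and the first nonzero higher cohomology group lies exactly in degree $\m-1$.

For a general quiver we do not determine the whole cokernel, or the groups in higher degrees. For cotangent bundles of Grassmannians we obtain a complete answer, analogous to the chiral Borel--Weil--Bott theorem of \cite{AM}.

\begin{thm}\label{thm:A1}
Let $Q=A_1$, with gauge dimension $v$ and $u=w-2v\ge0$. For all $n$ and $\lambda$, the $\V$-module $\mathsf H^n_\lambda$ has a finite filtration with associated graded
\[
\bigoplus_{s=0}^{v}\V_{\lambda+2s}\otimes H^{\,n-s(u+s)}(\Gr(s,v),\C).
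\]
\end{thm}

We follow the strategy of Teleman \cite{Tel} (see \cite{MN} for $D$-modules) and bound the cohomology with supports in the unstable locus one stratum at a time. Our strata lie in the arc space. They are indexed by lattices, much like the space of triples of \cite{BFN}. Local cohomology along a stratum is described by a spectral flow of the free fields, which carries the stratum into the stable locus and shifts the degree by at least $\m$. Arcs that are too degenerate for this are handled by an energy estimate, which takes the place of jet-flatness.

\subsection{Structure of the paper}

Sections~\ref{sec:geom} and~\ref{sec:arcs} contain the geometry of quiver representations and their arcs. Section~\ref{sec:chiral} introduces BRST complexes with supports. Section~\ref{sec:vanish} studies them along the unstable locus, for the semisimple part of the gauge group. Section~\ref{sec:sheaf} restores the center and proves both theorems.

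\section{Geometry of Quiver Varieties}\label{sec:geom}

Put $R=\mathrm{Rep}(\bv,\bw)$ and $X=T^*R$. A point of $X$ consists of the arrows of the doubled quiver on $V=\bigoplus V_i$, together with maps $I:W\to V$ and $I^*:V\to W$. It is stable if the image of $I$ generates $V$. Write $X=X^{\st}\sqcup X^{\us}$.

Let $G=\mathrm{GL}(\bv)$, with diagonal torus $T$, and write $\g=\g'\oplus\z$ with $\z$ the center. A prime on a subgroup or subalgebra denotes its intersection with $G'=\prod\mathrm{SL}(v_i)$ or $\g'$. Let $\mu$ and $\mu'$ be the moment maps of $G$ and $G'$. They are smooth on $X^{\st}$, where $G$ acts freely. With $\mathcal Z\subset\g^*$ the space of scalar matrices, we have $\mu'^{-1}(0)=\mu^{-1}(\mathcal Z)$ and $\M=\mu'^{-1}(0)^{\st}/G$.

\begin{lem}\label{lem:form}
The form $q(\bd)=\bd\cdot\sC\bd+\sum_iu_id_i^2/v_i$ is positive definite, and $\m\ge1$.
\end{lem}

\begin{proof}
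Put $y_i=d_i/v_i$. Substituting $\bu=\bw-\sC\bv$ gives
\[
q(\bd)=\sum_iw_iv_iy_i^2+\sum_{(i\to k)\in Q_1}v_iv_k(y_i-y_k)^2 .
\]
This is positive definite because every component is framed. For $0\le\alpha\le\bv$ we have $\alpha_i\ge\alpha_i^2/v_i$, so $\m(\alpha)\ge q(\alpha)$.
\end{proof}

Note that $q$ is the trace form of $R$ on $\z$, evaluated at $(y_i\,\mathrm{id}_{V_i})_i$.

\begin{lem}\label{lem:point}
The group $G$ acts freely on a dense open subset of $R$. If $\m(\alpha)=\m$, then some stable point of $\mu'^{-1}(0)$ has an invariant subspace of dimension $\alpha$ killed by $I^*$.
\end{lem}

\begin{proof}
Regard the framing as an extra node of dimension one. This gives a quiver $Q^+$ with dimension vector $\bv^+$ and symmetric Euler form $(\,,)$. The formula $\m(\gamma)=-(\gamma,\bv^+-\gamma)$ extends $\m(\cdot)$ to all $0<\gamma<\bv^+$. It is symmetric under $\gamma\mapsto\bv^+-\gamma$, so its values are at least $\m$.

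Let $\gamma$ be one of $\bv^+$, $\alpha$, $\bv^+-\alpha$, and set $\m(\bv^+)=0$. Every nontrivial decomposition $\gamma=\gamma_1+\gamma_2$ satisfies
\[
2(\gamma_1,\gamma_2)=\m(\gamma)-\m(\gamma_1)-\m(\gamma_2)<0 .
\]
A vector that is not a Schur root has a decomposition with $(\gamma_1,\gamma_2)\ge0$, by the canonical decomposition \cite{Kac}. So all three vectors are Schur roots. For $\bv^+$ this is the first assertion.

Choose $\zeta\in\mathcal Z$ general subject to $\zeta\cdot\alpha=0$, and put $p(\gamma)=1-\frac12(\gamma,\gamma)$. By \cite[Theorem 1.2]{CB}, a simple representation $E_1$ of dimension $\alpha$ and moment $\zeta$ exists if $p(\alpha)>\sum p(\gamma_k)$ for every decomposition of $\alpha$ into two or more positive roots orthogonal to $\zeta$. Such roots are multiples of one primitive vector $\alpha_0$. If a decomposition exists, the inequality above gives $(\alpha_0,\alpha_0)<0$, hence $(\alpha_0,\alpha_0)\le-2$, and the condition follows.

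Since $\bv^+-\alpha$ is a Schur root, the zero section for $\bv-\alpha$ contains a free orbit. The extended quiver variety for $\bv-\alpha$ therefore surjects onto $\mathcal Z$ \cite[\S2.1]{CSYZ26}. Let $E_2$ be a stable point of moment $\zeta$.

Put $r=\alpha\cdot(\bv-\alpha)$. The off-diagonal blocks from $E_2$ to $E_1$ form a space of dimension $\m(\alpha)+2r$. The moment map imposes $r$ linear equations on them, and the split extensions form a subspace of dimension at most $r$. Hence there is a nonsplit extension $0\to E_1\to E\to E_2\to0$. It is stable because $E_2$ is stable and $E_1$ is simple.
\end{proof}

\section{Stratification of the Arc Space}\label{sec:arcs}

All subsets of $X[[t]]$ below are pulled back from a finite jet space $X[t]/t^k$. We identify subsets of $X$ with their preimages. A \emph{root subgroup} is a group $U=\exp(\C\xi)\subset G'[[t]]$, where $\xi=t^nE$, $n\ge0$, and $E$ is a root vector.

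Let $\sigma$ be a cocharacter of $T$ with nonnegative entries. Write $\bd=\bd(\sigma)$ for the vector of sums of its entries at the nodes, and $|\sigma|=\sum d_i$. Put
\[
L_\sigma=t^\sigma V[[t]],\qquad Y_\sigma=X[[t]]\cap t^\sigma X[[t]],\qquad X_\sigma=\bigoplus_{\chi(\sigma)\ge0}X_\chi,
\]
where $X_\chi$ are the weight spaces. Thus $Y_\sigma$ consists of the arcs whose arrows preserve $L_\sigma$ and whose framing map lands in $L_\sigma$. There is a linear surjection $\mathrm{ev}_\sigma:Y_\sigma\to X_\sigma$, $p\mapsto(t^{-\sigma}p)(0)$.

The codimension of $Y_\sigma$ and the dimension of $G[[t]]L_\sigma$ are
\[
e(\sigma)=\sum_{\chi\text{ weight of }R}|\chi(\sigma)|,\qquad r(\sigma)=\sum_{\beta\text{ positive root}}|\beta(\sigma)| .
\]
Let $\alpha^{(k)}$ count, at each node, the entries of $\sigma$ that are at least $k$. We have $|a-b|=\sum_{k\ge1}|1_{a\ge k}-1_{b\ge k}|$ for $a,b\in\Z_{\ge0}$. Therefore
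\begin{equation}\label{eq:monopole}
e(\sigma)-2r(\sigma)=\sum_{k\ge1}\m(\alpha^{(k)})\ge\m\qquad(\sigma\ne0).
\end{equation}

Fix $\ell\ge1$. For an arc $p$, let $L(p)\subset V[[t]]$ be the smallest graded $\C[[t]]$-submodule that contains $t^\ell V[[t]]$ and the image of $I$, and is preserved by the arrows. Let $\mathcal I\subset G'[[t]]$ be the standard Iwahori subgroup. For $\sigma$ with entries in $[0,\ell]$, put
\[
S_\sigma=\{p:L(p)\in\mathcal I L_\sigma\},\qquad Y^\circ_\sigma=\{p:L(p)=L_\sigma\}.
\]

\begin{lem}\label{lem:strata}
The $S_\sigma$ are the successive differences of a finite filtration of $X[[t]]$ by closed subsets. Moreover:
\begin{enumerate}
\item $S_0=X^{\st}$, and $\bigcup_{|\sigma|\ge k}S_\sigma$ is closed for every $k$.
\item The action gives an isomorphism $U_s\times\dots\times U_1\times Y_\sigma^\circ\cong S_\sigma$, for some root subgroups $U_i$, with $s\le r(\sigma)$.
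\item $Y^\circ_\sigma=\mathrm{ev}_\sigma^{-1}(X^\circ_\sigma)$ for an open subset $X^\circ_\sigma\subset X_\sigma$ invariant under $T$ and scaling. If $|\sigma|<\ell$, then $X^\circ_\sigma=X_\sigma\cap X^{\st}$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $t^\ell$, the lattice $L(p)$ is the image of a linear map depending polynomially on $p$. So its colength is upper semicontinuous, and $p\mapsto L(p)$ is a morphism on each reduced locus of constant colength. This morphism is $\mathcal I$-equivariant. The Schubert cell $\mathcal IL_\sigma$ is parametrized by a product of at most $r(\sigma)$ root subgroups. This gives the filtration and (2).

Let $p\in Y_\sigma$. By Nakayama's lemma, $L(p)=L_\sigma$ if and only if $V\cong L_\sigma/tL_\sigma$ is generated under $\mathrm{ev}_\sigma(p)$ by the framing together with the subspace on which $\sigma$ has weight $\ell$. This gives (3) and the rest of (1).
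\end{proof}

For $f\in\C[X_\sigma]$ homogeneous under $T$ and scaling, let $Y_{\sigma,f}\subset Y_\sigma$ be the locus where $f\circ\mathrm{ev}_\sigma\ne0$. Finitely many such sets cover $Y_\sigma^\circ$.

\section{Chiralization with Supports}\label{sec:chiral}

\subsection{BRST complexes}

Choose coordinates $x$ on $X$ dual to a symplectic basis of weight vectors, and let $x_{-n-1/2}$ be the coefficient of $t^n$ in an arc. The $\beta\gamma$-system is $A=\C[X[[t]]]$. Its modes $x_k$ are multiplication operators for $k<0$ and, up to sign, partial derivatives for $k>0$. Let $F$ be the free fermion algebra of \cite{CSYZ26}, with $u_iv_i$ conjugate pairs at the node $i$. Let $\Lambda$ be the ghost system of $\g'$.

We use three gradings. The \emph{charge} is a weight of $T$; a coordinate on $X_\chi$ has charge $\chi$. The conformal \emph{weight} $\Delta$ and the \emph{order} $j$ are as follows.
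\[
\begin{array}{c|cccc}
&x_{-n-1/2}\ (n\ge0)&\text{fermion }\psi_{-k}&\mathsf b_{-n}\ (n\ge1)&\mathsf c_{-n}\ (n\ge0)\\\hline
\Delta&n+\frac12&k&n&n\\
j&n&k&n-1&n
\end{array}
\]
Thus $j=\Delta-\frac12\deg-N_{\mathsf b}$, where $\deg$ is the degree in $x$ and $N_{\mathsf b}$ counts the $\mathsf b$'s. The total currents $J_n(\xi)$, $\xi\in\g$, have level $-\sum_{i,k}\sC_{ik}\operatorname{tr}\xi_i\operatorname{tr}\eta_k$, which vanishes on $\g'$.

By a \emph{module} we mean a $D$-module on a finite jet space, graded by charge, weight and order, and pulled back to $X[[t]]$. It is a module over the vertex algebra $A$. The BRST differential of $\g'$ acts on $N\otimes F\otimes\Lambda$ for any module $N$. It has the form $\Q=\Q_0+\Q_1$, where $\Q_i$ raises the order by $i$. The operator $\Q_0$ is the sum of two terms: the Koszul differential sending $\mathsf b_{-n-1}$ to the coefficient of $t^n$ in $\mu'$, and the Chevalley--Eilenberg differential of $\g'[t]$.

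Let $C_1(N)$ be the subcomplex of charge $\det^\lambda$ and weight $\Delta$. If $T\subset K\subset G$ is reductive and $N$ is strongly $K$-equivariant, let $C_K(N)\subset C_1(N)$ be the subcomplex relative to $\mathfrak k'$. In each ghost number, let $\widehat C_K(N)$ consist of the formal sums $\sum_{j\ge j_0}a_j$ with $a_j$ of order $j$. Let $\mathrm F^p$ be its filtration by order. We write
\[
H_K(N)=H(\widehat C_K(N),\Q),\qquad H_K^{\cl}(N)=H(C_K(N),\Q_0).
\]
We suppress $\lambda$ and $\Delta$, and sum over them when discussing module structures. A subscript $\lambda$ fixes the charge only.

The functors $C_K$ and $\widehat C_K$ are exact, so they extend to bounded derived categories. By successive approximation, $H_K^{\cl}(N)=0$ implies $H_K(N)=0$. Modes of cocycles in $C_G(A)$ change the order by bounded amounts, so they act on $H_K(N)$, naturally in $N$.

Filtering by the total degree minus the number of $\mathsf c_0$'s gives the Hochschild--Serre spectral sequence. For a bounded complex $N$ of strongly $G$-equivariant modules, it reads
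\begin{equation}\label{eq:HS}
H^p_G(N)\otimes H^q(\g',\mathfrak k')\Longrightarrow H_K^{p+q}(N).
\end{equation}
Since $H^\bullet(\g',\mathfrak t')$ has no Weyl group invariants in positive degree, $H_G(N)$ is the invariant part of $H_T(N)$. The same holds modulo $\mathrm F^p$.

Let $Z\subset X[[t]]$ be locally closed and invariant under the torus defined by the three gradings. The local cohomology $R\Gamma_Z(\OO)$ is represented by a finite \v Cech complex of localizations of $A$ at homogeneous elements. We put $H_K(Z)=H_K(R\Gamma_Z\OO)$ for $K=1,T$. For $Z=X,X^{\st},X^{\us}$ we can localize at semi-invariants, so $K=G$ is allowed too. These groups satisfy the usual long exact and Mayer--Vietoris sequences. If $Z$ is smooth and affine of codimension $e$, then $R\Gamma_Z\OO=\HH_Z[-e]$ for a single module $\HH_Z$.

\subsection{Root subgroups}

For a root subgroup $U=\exp(\C\xi)$ with action map $a$, let $\Av_UN=a_+(\OO_U\boxtimes N)$ be the $D$-module direct image.

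\begin{lem}\label{lem:root}
There is a natural morphism $\Av_UN\to N[1]$ that induces isomorphisms on $H_1$ and $H_1^{\cl}$. If $Y$ is smooth and affine, and $a$ embeds $U\times Y$ as a locally closed subset $UY$, then for $K=1,T$
\[
H_K^n(UY)\cong H_K^{n+2}(Y).
\]
The same holds for $H_K^{\cl}$ in each order.
\end{lem}

\begin{proof}
Suppose first that the vector field $\xi$ acts bijectively on a module $M$. The operator $\Xi=[\Q_0,\mathsf b(\xi)]$ is the diagonal action of $\xi$ on $M\otimes F\otimes\Lambda$. It is bijective, because $\xi$ is locally nilpotent on $F\otimes\Lambda$. Hence $\Xi^{-1}\mathsf b(\xi)$ is a contracting homotopy preserving all three gradings. It anticommutes with $\mathsf b_0(\mathfrak t')$, because $[\Xi,\mathsf b_0(\mathfrak t')]\subset\C\,\mathsf b(\xi)$ and $\mathsf b(\xi)^2=0$. So $H_1^{\cl}(M)=0$, and also $H_T^{\cl}(M)=0$ if $M$ is strongly $T$-equivariant.

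Let $s$ be the coordinate on $U$. Consider the strongly equivariant exact sequence
\[
0\to\HH_{\{0\}}\to\mathcal E=D_U/D_U\,s\partial\to\OO_U\to0 .
\]
The module $\mathcal E$ has basis $s^k$ $(k\ge0)$ and $\partial^k$ $(k\ge1)$, and $\partial$ acts bijectively on it. The sequence gives a triangle
\[
N\to a_+(\mathcal E\boxtimes N)\to\Av_UN\to N[1].
\]
As a complex of vector spaces, $a_+(\mathcal E\boxtimes N)$ is the cone of $\partial-\xi$ on $\mathcal E\otimes N$, and the vector field $\xi$ acts by $1\otimes\xi$. On cohomology this action agrees with that of $\partial$, so it is bijective. The first assertion follows.

For $N=\HH_Y$ we have $\Av_UN=\HH_{UY}$. The triangle is then a short exact sequence of strongly $T$-equivariant modules, so $H^n_K(\HH_{UY})\cong H^{n+1}_K(\HH_Y)$. The codimensions differ by one, which gives the second assertion.
\end{proof}

\subsection{Spectral flow}

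The fermion number $\mathbf n\in\Z^{Q_0}$, that is, the charge of the factor $F$ under the center, is preserved by $\Q$.

\begin{lem}\label{lem:flow}
Let $K=1$ or $T$.
\begin{enumerate}
\item In charge $\det^\lambda$ and fermion number $\mathbf n$, the complex $C_K(\HH_{Y_{\sigma,f}})$ has no elements of order less than $\frac12q(\bd)-B(1+|\sigma|)$. The constant $B$ depends only on the quiver data, $\lambda$ and $\mathbf n$.
\item If $\{f\ne0\}\subset X_\sigma$ lies in $X^{\st}$, then $H^n_K(Y_{\sigma,f})=0$ for $n<e(\sigma)$.
\item $H^n_K(\HH_{Y_\sigma})_\lambda\cong H^n_K(A)_{\lambda+\sC\bd}$. This also holds when $K$ is the centralizer of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For each generating field $\phi$ of charge $\chi$, put $\tilde\phi_k=\phi_{k-\chi(\sigma)}$. The new modes satisfy the same relations as the old ones. The new bosonic creation operators are the coordinates on $Y_\sigma$ and the derivatives in the normal directions. So $\HH_{Y_{\sigma,f}}$ is the Fock space of the new modes, localized at $f(\tilde x_{-1/2})$. Likewise $F$ and $\Lambda$ are Fock spaces for the new modes.

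We compute the gradings of the new vacuum. A conjugate pair with $\chi(\sigma)=k$ contributes charge $\pm k\chi$ and weight $\pm k^2/2$, with the minus sign for bosons. The ghosts of two opposite roots $\pm\chi$ contribute charge $2k\chi$, weight $k^2$ and ghost number zero. In total, the new vacuum has ghost number zero, charge $\det^{-\sC\bd}$ and weight $-\frac12\bd\cdot\sC\bd$. Denoting the new gradings by tildes, we get
\begin{equation}\label{eq:shift}
\tilde\lambda=\lambda+\sC\bd,\qquad
\Delta=\tilde\Delta+\lambda\cdot\bd+\tfrac12\bd\cdot\sC\bd,\qquad
\tilde n_i=n_i-u_id_i .
\end{equation}

Each monomial of $\Q$ has total charge zero. So $\Q$ has the same expression in the new modes, up to a normal ordering term linear in $\mathsf c_0(\mathfrak t')$. Bracketing with $\mathsf b_0(\mathfrak t')$ identifies its coefficient with the charge of the new vacuum on $\mathfrak t'$, which is zero. For $f=1$ the weight spaces are finite-dimensional, so completion has no effect. This proves (3).

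Let $\nu\ge0$ count the normal derivatives. Then $\deg=\widetilde{\deg}-2\nu-e(\sigma)$, and so
\begin{equation}\label{eq:order}
j=\tilde j+\nu+\lambda\cdot\bd+\tfrac12\bd\cdot\sC\bd+\tfrac12e(\sigma)+(\tilde N_{\mathsf b}-N_{\mathsf b}),
\qquad|\tilde N_{\mathsf b}-N_{\mathsf b}|\le2r(\sigma).
\end{equation}
All new generators have $\tilde j\ge0$. By the exclusion principle, a state of $u_iv_i$ fermion pairs with fermion number $\tilde n_i$ has weight at least $\tilde n_i^2/2u_iv_i$. Hence
\[
\tilde j\ge\sum_{u_i>0}\frac{(n_i-u_id_i)^2}{2u_iv_i}.
\]
Since $r(\sigma)=O(|\sigma|)$, substitution in \eqref{eq:order} gives (1).

For (2), we must show that $\widehat C_K(\HH_{Y_{\sigma,f}})$ is exact in negative degrees. By \eqref{eq:order}, it is the product of its $(\tilde j,\nu)$-components. Filter it by $\tilde j$. This filtration is complete, so it suffices to treat each $\tilde j$ with the differential $\tilde\Q_0$. Filtering further by the number of $\tilde{\mathsf c}$'s, which is bounded for fixed $\tilde j$, leaves the Koszul differential of the arc equations $\mu'=0$.

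For fixed $\tilde j$, the Koszul complex $P$ consists of finitely generated free $\C[X]_f$-modules. Taking the product over $\nu$ amounts to forming $\varprojlim_k P/\mathfrak a^kP$ in a fixed charge and weight, where $\mathfrak a$ is the ideal of $X_\sigma$. Since $\mu'$ is smooth on $X^{\st}$, the higher Koszul homology of $P$ is supported in $X^{\us}$, which does not meet the zero set of $\mathfrak a$ in $\operatorname{Spec}\C[X]_f$. By the Artin--Rees lemma, the higher homology groups of $P/\mathfrak a^kP$ form pro-zero systems. The limit therefore has no higher homology. What remains contains no $\tilde{\mathsf b}$'s, so it has nonnegative ghost number.
\end{proof}

The old fields are obtained from the new ones by Li's operator \cite{Li97}:
\begin{equation}\label{eq:Li}
Y(a,z)=\tilde Y(\Delta_\sigma(z)a,z),\qquad
\Delta_\sigma(z)=z^{J_0(\sigma)}\exp\Bigl(\sum_{n\ge1}\frac{J_n(\sigma)}{-n}(-z)^{-n}\Bigr).
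\end{equation}
The currents of $\mathfrak t'$ are $\Q$-exact, so on cohomology only the projection of $\sigma$ to $\z$ matters. Also $\tilde J_n(\z)=J_n(\z)$ for $n\ne0$.

\section{Cohomology Supported on the Unstable Locus}\label{sec:vanish}

\subsection{Vanishing theorem}

\begin{lem}\label{lem:good}
Let $Z$ be a locally closed union of strata $S_\sigma$ with $0<|\sigma|<\ell$. Then $H^n_K(Z)=0$ for $n<\m$ and $K=1,T$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:strata}, the long exact sequences and Mayer--Vietoris, we may replace $Z$ by $U_s\cdots U_1Y_{\sigma,f}$, with $s\le r(\sigma)$ and $f$ as in Lemma~\ref{lem:flow}(2). Lemma~\ref{lem:root} identifies its $H_K^n$ with $H_K^{n+2s}(Y_{\sigma,f})$. This vanishes for $n<e(\sigma)-2r(\sigma)$. Now use \eqref{eq:monopole}.
\end{proof}

\begin{thm}\label{thm:support}
$H^n_G(X^{\us})=0$ for $n<\m$.
\end{thm}

\begin{proof}
Let $a\in H^n_T(X^{\us})$ with $n<\m$. Put $Z_\ell=\bigcup_{|\sigma|\ge\ell}S_\sigma$, using the stratification of level $\ell$. By Lemma~\ref{lem:good}, $a$ comes from $H_T^n(Z_\ell)$ for every $\ell$.

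Fix $p$ and a fermion number $\mathbf n$. Since $q$ is positive definite, the bound in Lemma~\ref{lem:flow}(1) exceeds $p$ for all $|\sigma|\ge\ell$ once $\ell$ is large. The reduction used in Lemma~\ref{lem:good} then shows that the $\mathbf n$-component of $H_T^{\cl}(Z_\ell)$ vanishes in orders less than $p$. So the $\mathbf n$-component of $\widehat C_T(R\Gamma_{Z_\ell}\OO)/\mathrm F^p$ is acyclic. It follows that $a$ maps to zero in $H^n(\widehat C_T(R\Gamma_{X^{\us}}\OO)/\mathrm F^p)$ for every $p$. Taking Weyl group invariants gives the same statement with $G$ in place of $T$.

It remains to show that $H^n_G(X^{\us})$ is the inverse limit of the cohomology groups modulo $\mathrm F^p$. By the Mittag-Leffler criterion, it suffices that these groups be finite-dimensional. The orders that occur are nonnegative. The part of order $j$ is built from the groups
\[
\bigl(H^i(Z,\OO)\otimes E_j\otimes{\det}^{-\lambda}\bigr)^G,\qquad Z=X,\ X^{\st},
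\]
where $E_j$ is finite-dimensional and $Z$ is here regarded as a subset of $X$. These are finitely generated over $\C[X]^G$, because $X^{\st}/G$ is projective over $\operatorname{Spec}\C[X]^G$. They are therefore finite-dimensional in each weight $\Delta$.
\end{proof}

\begin{cor}\label{cor:BRST}
$H^n_G(A)=0$ for $n\ne0$. The vertex superalgebra $\V'=H^0_G(A)$ has no nontrivial graded ideals, and $\V'_\lambda\ne0$ for every $\lambda$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:flow}(2) with $\sigma=0$ gives $H_G^n(X^{\st})=0$ for $n<0$. By Theorem~\ref{thm:support}, the same holds for $H_G^n(A)$.

We now use Poincar\'e duality \cite{FGZ}, in the form discussed in \cite{BG}. The complex $C_G(A)$ is the $G'$-invariant part of the free field algebra generated by $x$, the fermions, $\mathsf b$ and $\partial\mathsf c$. It has a nondegenerate invariant form pairing opposite ghost numbers, for which $\Q$ is skew-adjoint. Its weight spaces are finite-dimensional, so the form descends to a nondegenerate form on cohomology. This gives vanishing for $n>0$. The weight zero space is spanned by the vacuum, so every nonzero graded ideal of $\V'$ contains the vacuum.

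A nonzero semi-invariant in $\C[R]$ is a cocycle. It pairs nontrivially with a semi-invariant in $\C[R^*]$, so both have nonzero classes. The charges occurring in $\V'$ form a group, by duality and because $Y(a,z)b\ne0$ for nonzero $a,b$ in a simple vertex algebra. By Lemma~\ref{lem:point}, every $\det^\lambda$ is the weight of a rational semi-invariant on $R$. This is a ratio of two polynomial semi-invariants, so every $\lambda$ occurs.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
There is an embedding
\[
\bigoplus_{\m(\alpha)=\m}\V'_{\lambda+\sC\alpha}\hookrightarrow H^{\m}_G(X^{\us})_\lambda .
\]
It commutes with the action of $\V'$, twisted on each summand by \eqref{eq:Li} for a cocharacter with entries $0,1$ and $\bd=\alpha$.
\end{prop}

\begin{proof}
By \eqref{eq:HS} and the two preceding results, we have
\[
H_1^{\m}(X^{\us})=H_G^{\m}(X^{\us}),\qquad H^0_1(A)=\V',\qquad H_1^{<0}(A)=0 .
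\]
So we may work with $H_1$.

\emph{Construction.} Let $\m(\alpha)=\m$. The lattices $tV[[t]]\subset L\subset V[[t]]$ of codimension $\alpha$ form a product of Grassmannians $\Gr_\alpha$. Let $\mathcal IL_\sigma$ be its open cell, and put $r=r(\sigma)$ and $e=e(\sigma)$, so that $\m=e-2r$. Let $\widetilde Y\to\Gr_\alpha$ be the $G$-equivariant vector bundle with fiber $Y_\sigma$. The projection $\pi:\widetilde Y\to X[[t]]$ is proper, and its image lies in $X^{\us}$. The trace map is a morphism
\[
\mathcal N_\alpha:=\pi_+\OO_{\widetilde Y}[r-e]\longrightarrow R\Gamma_{X^{\us}}\OO .
\]

Filter $\mathcal N_\alpha$ by supports in Schubert cells. A cell $\mathcal IL_\tau$ of dimension $s$ contributes $\Av_{U_s}\cdots\Av_{U_1}\HH_{Y_\tau}[s-e]$. By Lemmas~\ref{lem:root} and~\ref{lem:flow}(3), its cohomology begins in degree $e-2s$. This is at least $\m+2$ unless the cell is open. Hence
\[
H_1^{\m}(\mathcal N_\alpha)_\lambda\cong H_1^0(\HH_{Y_\sigma})_\lambda\cong\V'_{\lambda+\sC\alpha},
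\]
and the trace maps define the required map.

\emph{Injectivity on one stratum.} After conjugation, Lemma~\ref{lem:point} gives a point $p\in X_\sigma\cap X^{\st}$ with $\mu'(p)=0$. Choose $f$ as in Lemma~\ref{lem:flow}(2) with $f(p)\ne0$. We claim that
\begin{equation}\label{eq:inj}
\V'\cong H_1^0(\HH_{Y_\sigma})\longrightarrow H_1^0(\HH_{Y_{\sigma,f}})
\end{equation}
is injective. Its kernel is a graded ideal, so it suffices to show that the new vacuum is not exact. Take the component of a cochain with $\tilde j=0$ and no ghosts. It is a function on the formal neighborhood of $\{f\ne0\}\subset X_\sigma$ in $X$. For a coboundary, this function lies in the ideal generated by $\mu'$, and so vanishes at $p$. For the vacuum it equals $1$.

\emph{Injectivity of the sum.} Suppose that $(a_\alpha)\ne0$ maps to zero. Choose $\alpha$ with $a_\alpha\ne0$ and $k=\sum\alpha_i$ minimal. Take $\ell>k$, and restrict to the open set $\Omega$ of arcs $p$ for which $L(p)$ has colength at most $k$.

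If $\sum\alpha'_i>k$, then $\mathcal N_{\alpha'}$ vanishes on $\Omega$. If $\sum\alpha_i'=k$, then over $\Omega$ the map $\pi$ is an isomorphism onto the closed subset
\[
\Sigma_{\alpha'}=\{p:L(p)\in\Gr_{\alpha'}\}.
\]
In this case $\mathcal N_{\alpha'}$ restricts to $R\Gamma_{\Sigma_{\alpha'}}\OO$. The sets $\Sigma_{\alpha'}$ are disjoint. Lemma~\ref{lem:good}, applied to their complement in $X^{\us}\cap\Omega$, shows that
\[
\bigoplus H_1^{\m}(\Sigma_{\alpha'})\to H_1^{\m}(X^{\us}\cap\Omega)
\]
is injective. So $a_\alpha$ vanishes in $H_1^{\m}(\Sigma_\alpha)$. Restrict it further to the open subset $U_r\cdots U_1Y_{\sigma,f}$ of $\Sigma_\alpha$. By the naturality in Lemma~\ref{lem:root}, $a_\alpha$ lies in the kernel of \eqref{eq:inj}. This is a contradiction.
\end{proof}

\section{Cohomology of the Quiver Sheaves}\label{sec:sheaf}

\subsection{Removing $\hbar$ and the Heisenberg fields}\label{sec:compare}

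Cover $X^{\st}$ by finitely many affine sets $X_f$, with $f$ homogeneous semi-invariants. They give an affine cover of $\M$, whose \v Cech complex computes the cohomology of $\mathscr D^{\ch}_{\M,\hbar,\lambda}$. This complex carries two gradings: the conformal weight, for which $\hbar$ has degree $0$, and the number of derivatives (the Li degree), for which $\hbar$ has degree $-1$. We define $\mathsf H_\lambda^n$ as the direct sum of the bihomogeneous parts of its $n$-th cohomology, modulo $\hbar-1$.

For $n=0$ this is $\mathsf D^{\ch}_\lambda(\M)$. Indeed, the torus $\mathbb S$ used in \cite[\S5.3]{CSYZ26} is a subtorus of the torus defined by these gradings, and both $\partial$ and $\hbar$ have positive $\mathbb S$-weight. The $\mathbb S$-weights of global sections are bounded below, as one sees by restricting to the open Bia{\l}ynicki-Birula cell. An $\mathbb S$-homogeneous section is therefore determined modulo a power of $\hbar$, and is a finite sum of bihomogeneous sections.

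Let $\mathcal C(N)$ be the relative BRST complex of the full algebra $\g$, with coefficients in the tensor product of $N\otimes F$ and the Heisenberg Fock module of highest weight $\lambda$. Give the Heisenberg mode $h_{-n}$ order $n-1$, and complete with respect to the order as before. Write $\mathbf H(N)$ for its cohomology, and $\mathbf H(Z)$ when $N=R\Gamma_Z\OO$. Then $\mathbf H(A)$ is the BRST cohomology in Theorem~\ref{thm:main}, since its weight spaces are finite-dimensional.

We claim that
\begin{equation}\label{eq:ident}
\mathsf H^n_\lambda=\mathbf H^n(X^{\st}).
\end{equation}
Over $X_f\times\mathcal Z$, the $\hbar$-adic BRST complex resolves the sections of the sheaf \cite[\S5.3]{CSYZ26}. (Modulo $\hbar$, it is the Koszul and Chevalley--Eilenberg complex of a principal $G[[t]]$-bundle over an affine base.) An element of Li degree $k$ in this complex is a series $\sum_{i\ge0}\hbar^ia_{k+i}$, with $a_{k+i}$ of Li degree $k+i$. Setting $\hbar=1$ takes the union over $k$, which is the Li-adic completion. The order exceeds the Li degree by half the number of fermion modes, and this number is bounded when the Li degree is bounded. The two completions therefore agree, which proves \eqref{eq:ident}. Under this identification, $\rho^n$ is the restriction map.

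\begin{lem}\label{lem:Heis}
Let $Z$ be $X$, $X^{\st}$ or $X^{\us}$. Consider the natural map
\[
\mathbf H^n(Z)\longrightarrow\bigl(H^n_G(Z)_\lambda\bigr)^{t\z[t]} .
\]
\begin{enumerate}
\item If $H^n_G(Z)=0$ for $n<n_0$, the map is bijective for $n\le n_0$.
\item If the weights of each $H_G^n(Z)_\lambda$ are bounded below, it is bijective for all $n$.
\end{enumerate}
Taking $t\z[t]$-invariants in charge $\det^\lambda$ is exact on graded $\V'$-modules whose weights are bounded below in each charge.
\end{lem}

\begin{proof}
The elements that contain no $h_{-n}$ and no $\mathsf b$-ghosts of $\z$ form a subcomplex of $\mathcal C(N)$. It is the Chevalley--Eilenberg complex of $t\z[t]$ with coefficients in $\widehat C_G(N)_\lambda$. Its inclusion is a quasi-isomorphism. To see this for $\Q_0$, filter by the total number of $h$'s and of these $\mathsf b$'s. Each graded piece of the quotient has an acyclic tensor factor, coming from the Koszul differential $\mathsf b_{-n}\mapsto\pm h_{-n}$.

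The subcomplex is the product of its components indexed by the monomials in the $\mathsf c$-ghosts of $\z$. Filtering by the number $p\ge0$ of these ghosts gives a convergent spectral sequence with
\[
E_2^{p,q}=H^p(t\z[t],H^q_G(Z)_\lambda).
\]
This proves (1).

The bosonic parts $J^A(\eta)$ of the currents, for $\eta\in\z$, are cocycles in $C_G(A)$. They satisfy
\[
[J_n(\xi),J^A_{-k}(\eta)]=-n\,\delta_{nk}\operatorname{tr}_R(\xi\eta)\qquad(\xi,\eta\in\z).
\]
The pairing on the right is nondegenerate by Lemma~\ref{lem:form}. So a module whose weights are bounded below is the tensor product of its invariants with the polynomial ring in the $J^A_{-k}(\eta)$, $k>0$. The algebra $t\z[t]$ acts on that ring by partial derivatives, and has no higher cohomology. This proves (2) and the exactness.
\end{proof}

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:BRST} and Lemma~\ref{lem:Heis}(2), the BRST cohomology is concentrated in degree zero, and
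\[
\V_\lambda=(\V'_\lambda)^{t\z[t]}.
\]
This is nonzero, as it contains the vectors of lowest weight in $\V'_\lambda$. This proves (1).

By Theorem~\ref{thm:support} and Lemma~\ref{lem:Heis}(1), we have $\mathbf H^n(X^{\us})=0$ for $n<\m$, and $\mathbf H^{\m}(X^{\us})=(H_G^{\m}(X^{\us})_\lambda)^{t\z[t]}$. Consider the exact sequence
\[
\mathbf H^n(X^{\us})\to\mathbf H^n(A)\xrightarrow{\ \rho^n\ }\mathsf H^n_\lambda\to\mathbf H^{n+1}(X^{\us})\to\mathbf H^{n+1}(A).
\]
It gives (2) and the injectivity of $\rho^{\m-1}$. Since $\m\ge1$, it also identifies $\operatorname{coker}\rho^{\m-1}$ with $\mathbf H^{\m}(X^{\us})$.

Taking $t\z[t]$-invariants in Proposition~\ref{prop:sharp} gives the embedding in (3). It is $\V$-linear, because $\Delta_\sigma(z)$ fixes $\V=(\V'_0)^{t\z[t]}$ pointwise.
\end{proof}

\subsection{Examples}

\begin{example}
For a Dynkin quiver, $\m=2+\min_iu_i$. Hence $\V_\lambda\cong\mathsf D^{\ch}_\lambda(\M)$, and $\mathsf H^n_\lambda=0$ for $0<n\le\min_iu_i$, while the next group is nonzero. For the Jordan quiver, $\m=w$ for every $v$. If $w\ge2$, the first nonzero higher cohomology group is $\mathsf H^{w-1}_\lambda$, and it contains a copy of $\V_\lambda$.
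\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A1}]
Here $X^{\st}$ is the locus where the $v\times w$ matrix $I$ is surjective. Let $\mathcal L_s$ be the intersection cohomology $D$-module of the locus where $I$ has corank at least $s$. By the computation of Raicu and Weyman, in the form \cite[Theorem 1.1]{LR},
\[
H^{s(w-v)}(X^{\st},\OO)=\mathcal L_s\qquad(0\le s\le v),
\]
and all other cohomology groups vanish. This gives a spectral sequence of $\V'$-modules converging to $H_G(X^{\st})$, with $E_2^{p,s(w-v)}=H_G^p(\mathcal L_s)$.

Let $\sigma$ have $s$ entries equal to $1$ and the others $0$. Let $K$ be its centralizer and put $r=s(v-s)$. Define $\pi:\widetilde Y\to X$ as in Proposition~\ref{prop:sharp}. Its fiber over a matrix of corank $s+i$ has dimension $si$. Such matrices have codimension $i(w-v+2s+i)$ in the image, which exceeds $2si$ for $i>0$. So $\pi$ is a small resolution, and $\pi_+\OO=\mathcal L_s$.

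Consider the Hochschild--Serre spectral sequence of $\widehat C_K(\HH_{Y_\sigma})$. Its first page consists of the complexes $\widehat C_G(\Gamma^q\HH_{Y_\sigma})$, where $\Gamma^q$ are the Zuckerman functors from $K$ to $G$. These functors are given by relative de Rham cohomology along $G\times_KX\to X$. The map $G\times_KY_\sigma\to\widetilde Y$ is an affine space bundle of rank $r$, so $\Gamma^q\HH_{Y_\sigma}$ is the cohomology of $\pi_+\OO$ in degree $q-r$. Using Lemma~\ref{lem:flow}(3), \eqref{eq:HS} and Corollary~\ref{cor:BRST}, we obtain
\[
H^p_G(\mathcal L_s)\cong H_K^{p+r}(\HH_{Y_\sigma})\cong\V'^{(s)}\otimes H^{p+r}(\Gr(s,v),\C).
\]
Here $\V'^{(s)}$ is $\V'$ twisted by \eqref{eq:Li}, and is a simple graded module.

The modules $\V'^{(s)}$ are pairwise nonisomorphic. Indeed, by \eqref{eq:shift}, the set of pairs (charge, weight) occurring in $\V'^{(s)}$ is obtained from that of $\V'$ by
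\[
\varphi_s(\lambda,\Delta)=(\lambda-2s,\ \Delta+\lambda s-s^2),
\]
and $\varphi_s\varphi_{s'}=\varphi_{s+s'}$. An isomorphism for $s\ne s'$ would produce a vector of weight $-(s-s')^2<0$ in $\V'$, which is impossible.

All differentials from $E_2$ onward connect different values of $s$, so they vanish. Since $s(w-v)-r=s(u+s)$, the module $H^n_G(X^{\st})$ has a finite filtration with associated graded
\[
\bigoplus_s\V'^{(s)}\otimes H^{n-s(u+s)}(\Gr(s,v),\C).
\]
Its weights are bounded below in each charge. The theorem now follows from Lemma~\ref{lem:Heis} and \eqref{eq:ident}.
\end{proof}

\end{document}
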